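\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Counting the facets of doubly random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A doubly random polytope is the convex hull of a random sample, of density $p$, of the vertices of a polytope bounded by $m$ random tangent hyperplanes to the unit sphere in $\R^d$. Newman bounded its expected number of facets for $p > 1 - 1/(8(d-1))$. We give a short proof of his bound, in a slightly stronger form, by coloring the vertices at random with three colors. A separate argument shows that the expected number of facets is $O(pm)$ for every $p$.\\

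\noindent
Keywords: random polytopes, percolation, probabilistic method
\end{abstract}

\maketitle

\section{Introduction}

The most familiar random polytopes are convex hulls of random points, which are typically simplicial, and intersections of random half-spaces, which are typically simple. A model proposed by Joswig and analyzed by Newman \cite{Newman} performs one construction after the other, and so produces polytopes outside both classes.

We use the notation of \cite{Newman}. Write $P \sim P_1(d,m)$ if $P$ is the convex hull of $m$ independent uniform points on the unit sphere in $\R^d$. For any polytope $P$, write $Q \sim \B(P,p)$ if each vertex of $P$ is independently \emph{kept} with probability $p$ or \emph{deleted} with probability $q = 1-p$, and $Q$ is the convex hull of the kept vertices. The doubly random polytope $Q \sim P_2(d,m,p)$ is obtained by drawing $P \sim P_1(d,m)$ and then $Q \sim \B(P^{\circ},p)$, where $P^{\circ}$ is the polar of $P$. A facet will always mean a face of dimension $d-1$, and $f_{d-1}$ counts the facets.

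If $P$ has a vertex in every open orthant then $P^{\circ}$ is bounded, so $P^{\circ}$ is unbounded with probability at most $2^d(1-2^{-d})^m$. In that case we take $Q$ to be empty. Sampling the vertices of the unbounded polyhedron instead would give at most $m^{d^2}$ facets, and so would change $\E(f_{d-1}(Q))$ by only $o(1)$. When $P^{\circ}$ is bounded, it is almost surely a simple polytope with $m$ facets and $f_{d-1}(P)$ vertices. The constant $F(d)$ in Newman's bound is defined by the following theorem of Buchta, M\"uller, and Tichy, which is the only result on random polytopes that we use.

\begin{theorem}[\cite{BMT}]\label{BMTtheorem}
For each $d \geq 2$ there is a constant $F(d)$ such that $P \sim P_1(d,m)$ satisfies $\E(f_{d-1}(P)) = (F(d)+o(1))m$ as $m \to \infty$.
\end{theorem}

Polytopes with few facets are the ones for which convex hull computations are practical, as in the work of Joswig, Kaluba, and Ruff on data analysis \cite{JKR}. The main theorem of \cite{Newman} says that the expected number of facets is still linear in $m$ after the second step, provided $p$ is close to $1$. Newman's proof, the only one we know of, starts from the fact that the vertices on or above a facet of $Q$ induce a connected subgraph of the graph of $P^{\circ}$. It then encodes and counts rooted trees, deduces a bound on the number of connected subgraphs of each size, counts the possible facets within each subgraph under a nondegeneracy assumption, and sums over the sizes.

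We keep the starting point and replace the later steps by a single random coloring. The coloring is adapted from a classical way of bounding the number of lattice animals, which uses that the possible shapes of a percolation cluster have total probability at most one; see \cite[Chapter 5]{Kesten} or \cite[Section 4.2]{Grimmett}. We add a third color, so that a cluster records a facet along with the vertices above it. Counting the facets of a random sample through hyperplanes spanned by the original points is standard since the work of Clarkson and Shor \cite{CS}.

\section{Results}

Our main purpose is to give a short proof of the following bound.

\begin{theorem}\label{main}
Fix $d \geq 2$ and let $C_d = 4(4d-4)^{d+2}$. If $q = 1-p \leq 1/(8(d-1))$, then as $m \to \infty$ the polytope $Q \sim P_2(d,m,p)$ satisfies
\[\E(f_{d-1}(Q)) \leq \left(1 + F(d)p^dq(1 + C_dq) + o(1)\right)m.\]
\end{theorem}

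This implies Newman's theorem \cite[Theorem 3]{Newman}, which is the same statement for $q < 1/(8(d-1))$ with $C_dq$ replaced by the larger quantity $C_dq/(1-8(d-1)q)$. The whole proof is in Section \ref{sec:dense}.

Newman suggests that linear growth should persist for every fixed $p$. In Section \ref{sec:other} we confirm this for the number of facets. That section plays no part in the proof of Theorem \ref{main}.

\begin{theorem}\label{allp}
For each $d \geq 2$ there is a constant $K_d$ such that, for all $m \geq 2d^2$ and $p \in (0,1]$, the polytope $Q \sim P_2(d,m,p)$ satisfies $\E(f_{d-1}(Q)) \leq K_d\,pm$.
\end{theorem}

\section{Complexity in the dense regime}\label{sec:dense}

Let $P$ be any simple $d$-polytope in $\R^d$, so that its graph is $d$-regular. For a set $A$ of vertices, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$. A \emph{cut} is a pair $(A,B)$ in which $B$ is a set of $d$ affinely independent vertices, and $A \neq \emptyset$ is the set of all vertices strictly on one side of the hyperplane through $B$. The following standard fact is a variant of \cite[Claim 6]{Newman}.

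\begin{claim}\label{connected}
If $(A,B)$ is a cut, then $A$ induces a connected subgraph and $B \subseteq N(A)$.
\end{claim}

\begin{proof}
Take an affine function that is zero on $B$ and positive on $A$. Any vertex that does not maximize it over $P$ has a neighbor of larger value \cite[Section 3.2]{Ziegler}. Hence $B \subseteq N(A)$, and every vertex of $A$ is joined by a path in $A$ to the face where the maximum is attained. The graph of that face is connected and lies in $A$.
\end{proof}

\begin{theorem}\label{simple}
Let $d \geq 2$, and let $P$ be a simple $d$-polytope with $m$ facets and $n$ vertices. If $q \leq 1/(8(d-1))$, then $Q \sim \B(P,p)$ satisfies
\[\E(f_{d-1}(Q)) \leq m + np^dq(1 + C_dq).\]
\end{theorem}

\begin{proof}
As in \cite{Newman}, a facet of $Q$ is \emph{old} if it lies in a facet of $P$, and \emph{new} otherwise. At most $m$ facets are old. Say that a cut $(A,B)$ \emph{survives} if all of $B$ is kept and all of $A$ is deleted. A new facet gives a surviving cut, with $B$ any $d$ affinely independent vertices of the facet and $A$ the vertices of $P$ beyond it. Distinct facets give distinct cuts. By Claim \ref{connected}, a cut with $|A| = 1$ has $B = N(A)$, so there are at most $n$ of these. Therefore
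\begin{equation}\label{firstmoment}
\E(f_{d-1}(Q)) \leq m + np^dq + p^d\sum q^{|A|},
\end{equation}
where, here and below, the sum is over all cuts $(A,B)$ with $|A| \geq 2$.

Let $a = 1/(4(d-1))$. Color each vertex of $P$ independently, red with probability $a$, blue with probability $a$, and white otherwise. Say that a cut $(A,B)$ is \emph{displayed} if $A$ is red, $B$ is blue, and the rest of $N(A)$ is white. By Claim \ref{connected}, $A$ is then a component of the red subgraph and $B$ is its set of blue neighbors. There are at most $n$ red components, so at most $n$ cuts are displayed.

If $|A| \geq 2$, every vertex of $A$ has a neighbor in $A$, and so $|N(A)| \leq (d-1)|A|$. Since $(1-2a)^{d-1} \geq 1 - 2a(d-1) = 1/2$, such a cut is displayed with probability at least
\[a^{|A|}\,a^d\,(1-2a)^{(d-1)|A|} \geq a^d(a/2)^{|A|}.\]
Taking the expected number of displayed cuts gives $a^d\sum (a/2)^{|A|} \leq n$. Our hypothesis is that $q \leq a/2$, so
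\[\sum q^{|A|} \leq \left(\frac{2q}{a}\right)^2\sum (a/2)^{|A|} \leq \frac{4q^2n}{a^{d+2}} = C_dq^2n.\]
Substituting this into \eqref{firstmoment} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition on $P \sim P_1(d,m)$ and, when $P^{\circ}$ is bounded, apply Theorem \ref{simple} to $P^{\circ}$ with $n = f_{d-1}(P)$. Then take expectations using Theorem \ref{BMTtheorem}.
\end{proof}

\begin{remark}
The counterpart of Theorem \ref{simple} in \cite[Theorem 8]{Newman} assumes that $d+2$ vertices lie in a hyperplane only if they lie in a facet. For $d \geq 4$ this is a real restriction. Suppose that $P$ has a $2$-face with at least five vertices, and a vertex $v$ sharing no facet with that face. Then five vertices of the face, $v$, and any $d-4$ other vertices lie in a hyperplane but in no facet. The proof above needs no such assumption, since a new facet that is not a simplex is merely counted more than once.
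\end{remark}

\section{Complexity in the other regimes}\label{sec:other}

To prove Theorem \ref{allp} we use the geometry of the sphere in place of the graph. We show that a surviving cut is unlikely unless the random points that define it are close together. First moment estimates with empty caps or balls are standard, see for example \cite{BMT, Dwyer}, and Claim \ref{tangency} is what makes them available in the two-step model.

Let $x_1,\dots,x_m$ be the vertices of $P \sim P_1(d,m)$, and let $\mu$ be the uniform probability measure on the unit sphere $S$. Distances on $S$ are angular, and $v(r)$ is the measure of a cap of radius $r$. Since $v(r)$ is proportional to $\int_0^{\min(r,\pi)}\sin^{d-2}t\,dt$ and $\sin 6t \leq 6\sin t$ on $[0,\pi/6]$, we have $v(6r) \leq 6^{d-1}v(r)$. For $\|w\| \geq 1$, let $D(w)$ be the cap $\{x \in S : \langle x,w\rangle \geq 1\}$.

\begin{claim}\label{tangency}
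If $P^{\circ}$ is a simple polytope, then an open half-space containing $k$ of the points $x_i$ contains at least $k/d$ vertices of $P^{\circ}$.
\end{claim}

\begin{proof}
Each $x_i$ lies on its own facet of $P^{\circ}$, and a half-space containing $x_i$ contains a vertex of that facet. Each vertex lies on $d$ facets.
\end{proof}

\begin{claim}\label{chain}
Let $w_1,\dots,w_d$ be points of norm at least $1$ on the boundary of an open half-space $H$, and let $W$ be the union of $\overline{H} \cap S$ and $D(w_1),\dots,D(w_d)$. Then $v(\dist(x,y)) \leq 6^{d-1}\mu(W)$ for all $x,y \in W$.
\end{claim}

\begin{proof}
Write $H = \{y : \langle u,y\rangle > h\}$ with $u \in S$. If $h \leq -1$ then $W = S$ and the claim is trivial. If $h \geq 1$ then $\overline{H} \cap S \subseteq \{u\}$ and every $D(w_i)$ contains $u$. If $|h| < 1$, write $w_i = hu + z$ with $z \perp u$, so that $\|z\| \geq \sqrt{1-h^2}$. Then the point $hu + \sqrt{1-h^2}\,z/\|z\|$ lies in both $\overline{H} \cap S$ and $D(w_i)$. In the last two cases, $x$ and $y$ are thus linked by a chain of at most three of our caps, each meeting the next. If $r$ is the largest of their radii, then $\dist(x,y) \leq 6r$ and $v(r) \leq \mu(W)$.
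\end{proof}

\begin{proof}[Proof of Theorem \ref{allp}]
All implied constants depend only on $d$. An old facet has at least $d$ vertices, and a vertex lies on at most $d$ old facets. So the number of old facets is at most the number of kept vertices, which has expectation $O(pm)$ by Theorem \ref{BMTtheorem}. It remains to count the surviving cuts of $P^{\circ}$.

For a set $I$ of $d$ indices, let $w_I$ be the almost surely unique solution of $\langle x_i,w\rangle = 1$, $i \in I$. Note that $\|w_I\| \geq 1$ and that $x_i \in D(w_I)$ for $i \in I$. Every vertex of $P^{\circ}$ is some $w_I$, and then almost surely $D(w_I)$ contains no other $x_j$. A cut is therefore specified by sets $I_1,\dots,I_d$ and a sign, where the sign selects an open half-space $H$ bounded by the hyperplane through $w_{I_1},\dots,w_{I_d}$. Fix these data, and put $J = I_1 \cup \dots \cup I_d$ and $s = |J| \leq d^2$. There are $O(m^s)$ choices of data for each $s$, so it suffices to show that ours give a surviving cut with probability $O(pm^{1-s})$.

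The points indexed by $J$ determine $H$, the set $D = D(w_{I_1}) \cup \dots \cup D(w_{I_d})$, and the set $W$ of Claim \ref{chain}. Put
\[\lambda = \max\{\mu(D),\ p\,\mu(W)\},\]
with $\lambda = \infty$ if the $w_{I_k}$ are affinely dependent, in which case there is no cut. Define $g$ on $S$ to be $0$ on $D$, $q^{1/d}$ on $H \setminus D$, and $1$ elsewhere. By Claim \ref{tangency}, conditionally on all $m$ points, our data give a surviving cut with probability at most $p^d\prod_{j \notin J} g(x_j)$. As $q^{1/d} \leq 1 - p/d$, we have
\[\int g\,d\mu \leq 1 - \mu(D) - \frac{p}{d}\,\mu(W \setminus D) \leq 1 - \frac{\lambda}{d}.\]
Integrating over the $m - s \geq m/2$ points not indexed by $J$, we see that the unconditional probability is at most $p^d\,\E(e^{-\beta\lambda})$, where $\beta = m/(2d)$.

Next we bound $\Pr(\lambda \leq t)$. Suppose that $\lambda \leq t$, let $j_0 = \min J$, and consider $j \in J \setminus \{j_0\}$. If some $I_k$ contains both $j$ and a smaller index $i$, then $x_i$ and $x_j$ lie in one cap of measure at most $t$, so
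\[v(\dist(x_i,x_j)) \leq 6^{d-1}t.\]
Otherwise $j$, like $j_0$, is the least element of some $I_k$. There are at most $d-1$ such $j$, and for them Claim \ref{chain} gives
\[v(\dist(x_{j_0},x_j)) \leq 6^{d-1}t/p.\]
Reveal the points in increasing order of index. Given the earlier points, the left side of the condition on $x_j$ is uniform on $[0,1]$. Hence $\Pr(\lambda \leq t) \leq p^{1-d}(6^{d-1}t)^{s-1}$, and
\[p^d\,\E(e^{-\beta\lambda}) = p^d\int_0^{\infty}\beta e^{-\beta t}\Pr(\lambda \leq t)\,dt \leq p\,(s-1)!\left(\frac{6^{d-1}}{\beta}\right)^{s-1} = O(pm^{1-s}). \qedhere\]
\end{proof}

\section{Concluding remarks}

The expected number of vertices of $Q \sim P_2(d,m,p)$ is $(F(d)+o(1))pm$. Theorem \ref{allp} thus bounds the ratio of the expected numbers of facets and vertices in terms of $d$ alone. It does not identify the value of $p$ that maximizes the expected number of facets, which Newman also asks about.

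The two proofs have different scopes. The coloring works for every simple polytope but needs $q$ to be small, while the argument with caps works for every $q$ but needs the tangent hyperplanes to be random. We do not know whether, for all fixed $d$ and $p$, the expected number of facets of $Q \sim \B(P,p)$ is $O(n)$ uniformly over simple $d$-polytopes $P$ with $n$ vertices.

\end{document}
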